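\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[The Ren--Wang Conjecture]{A Proof of the Ren--Wang Concavity Conjecture for $\sigma_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J60; Secondary 26D15, 35B45}
\keywords{Hessian equations, Ren--Wang conjecture, concavity inequalities, G{\aa}rding roots, Jacobi inequality}

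\begin{abstract}
Ren and Wang conjectured that, for $n<2k$, a certain quadratic form built from the derivatives of $\sigma_k$ is nonnegative at large vectors $\kappa\in\Gamma_k$ with $\sigma_k(\kappa)$ bounded. They verified this for $k\geq n-2$. We prove the conjecture in its full range and show that the inequality is false when $n\geq2k\geq4$. The conjecture concerns entries $\kappa_i$ very close to $\kappa_{\max}$, while our result covers every entry with $\kappa_i\geq\frac{n-k}{k-1}\kappa_{\max}$ and has a counterpart for all $2\leq k<n$. The proof passes to $k$ G{\aa}rding roots, using the convexity of their partial sums for the Hessian term and the Jacobian of the root map for the diagonal term. As an application, we obtain a pointwise Jacobi inequality for power sums of the positive eigenvalues of an admissible Hessian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

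Let $\sigma_k$ be the $k$-th elementary symmetric function on $\R^n$, and let
\[
 \Gamma_k=\{\kappa\in\R^n:\sigma_1(\kappa)>0,\ldots,\sigma_k(\kappa)>0\}
\]
be its G{\aa}rding cone. The curvature equation and the Hessian equation
\begin{equation}\label{eq:pde}
 \sigma_k(\kappa(X))=f(X,\nu(X)),\qquad \sigma_k(D^2u)=f(x,u,Du)
\end{equation}
are elliptic at \emph{admissible} solutions, those whose principal curvatures or Hessian eigenvalues lie in $\Gamma_k$. This paper is about an algebraic inequality that comes from the second order estimates for these equations.

When $f$ does not involve the normal or the gradient, such estimates go back to Caffarelli--Nirenberg--Spruck \cite{CNS3,CNS4}. Guan--Li--Li \cite{GLL} raised the problem for general $f$. There the concavity of $\sigma_k^{1/k}$ no longer controls the third order terms in the maximum principle. Guan--Ren--Wang \cite{GRW} treated convex solutions and the case $k=2$, Li--Ren--Wang \cite{LRW} treated $(k+1)$-convex solutions, and Zhang \cite{Zhang} found a concavity inequality for semiconvex ones.

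Ren and Wang \cite{RW1,RW2,RW3} worked on the whole cone $\Gamma_k$ and reduced the estimate for $n<2k$ to one quadratic form. Write
\[
 F=\sigma_k(\kappa),\qquad F^{jj}=\frac{\partial\sigma_k}{\partial\kappa_j},\qquad
 F^{jj,ll}=\frac{\partial^2\sigma_k}{\partial\kappa_j\partial\kappa_l},\qquad
 \kappa_{\max}=\max_j\kappa_j .
\]
For a fixed index $i$, put
\begin{equation}\label{eq:aj}
 a_j=F^{jj}+(\kappa_i+\kappa_j)F^{ii,jj},\qquad j\neq i .
\end{equation}

\begin{conjecture}[{Ren--Wang \cite[Conjecture 2]{RW2}, \cite[Conjecture 13]{RW3}}]\label{conj}
Let $n<2k$ and $0<c_0\leq c_1$. Suppose that $\kappa\in\Gamma_k$, $c_0\leq F\leq c_1$ and $\kappa_i>\kappa_{\max}-\sqrt{\kappa_{\max}}/n$. If $\kappa_{\max}$ and the constant $K_0$ are sufficiently large, then for all $\xi\in\R^n$,
\begin{equation}\label{eq:RW}
 \kappa_i\Bigl[K_0\Bigl(\sum_jF^{jj}\xi_j\Bigr)^2-\sum_{j,l}F^{jj,ll}\xi_j\xi_l\Bigr]
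 -F^{ii}\xi_i^2+\sum_{j\neq i}a_j\xi_j^2\geq0 .
\end{equation}
\end{conjecture}

The case $k=n$ is elementary. Ren and Wang proved the cases $k=n-1$ in \cite{RW1} and $k=n-2$ in \cite{RW3}. These two cases were later applied to the asymptotic Plateau problem in hyperbolic space; see \cite{Lu} and the account in \cite{Wang}.

The curvature estimate itself has since been obtained by a different route, with $\log\kappa_{\max}$ as the test function. This was done by Lu--Tsai \cite{LT} for $k=n-1$, by Yan \cite{Yan} for $n\leq2k$, and independently by Yang \cite{Yang} for $n<2k$; see also \cite{Gl}. The inequalities of Yan and Yang concern a simple largest entry $\kappa_i$. In place of $a_j$ they have the weight
\begin{equation}\label{eq:compare}
 \frac{2\kappa_iF^{jj}}{\kappa_i-\kappa_j}=a_j+\frac{\kappa_i+\kappa_j}{\kappa_i-\kappa_j}F^{ii}.
\end{equation}
For $n<2k$ the last term is positive, and it becomes infinite as $\kappa_j\to\kappa_i$. So these inequalities can replace \eqref{eq:RW} in the curvature estimate, but they do not give \eqref{eq:RW}, which is recorded as unproved in \cite{Yan}. To our knowledge, Conjecture~\ref{conj} has remained open for $n/2<k\leq n-3$.

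We prove it as a special case of a scale invariant inequality. For $K>1$ and $\gamma>0$, set
\begin{equation}\label{eq:Q}
 \cQ^i_{K,\gamma}(\kappa;\xi)=
 \kappa_i\Bigl[\frac KF\Bigl(\sum_jF^{jj}\xi_j\Bigr)^2-\sum_{j,l}F^{jj,ll}\xi_j\xi_l\Bigr]
 -\gamma F^{ii}\xi_i^2+\sum_{j\neq i}a_j\xi_j^2 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $2\leq k<n$ and $K>1$, and let
\begin{equation}\label{eq:theta}
 0<\theta\leq\min\Bigl\{1,\frac{n-k}{k-1}\Bigr\},\qquad
 \gamma_\theta=\frac{2(k-1)\theta}{(k-1)\theta+n-k}.
\end{equation}
There is $\delta=\delta(n,k,K,\theta)\in(0,\theta)$ with the following property. If $\kappa\in\Gamma_k$ satisfies
\[
 \kappa_i\geq(\theta-\delta)\kappa_{\max},\qquad F\leq\delta\,\kappa_{\max}^k,
\]
then $\cQ^i_{K,\gamma_\theta+\delta}(\kappa;\xi)\geq0$ for every $\xi\in\R^n$.
\end{theorem}

When $n<2k$, the value $\theta=\frac{n-k}{k-1}$ is allowed and gives $\gamma_\theta=1$. This settles the conjecture.

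\begin{corollary}\label{cor:RW}
Conjecture~\ref{conj} is true for all $k\leq n<2k$, and any $K_0>1/c_0$ may be used. For $k<n$, its conclusion also holds for every index $i$ with $\kappa_i\geq\frac{n-k}{k-1}\kappa_{\max}$.
\end{corollary}

The restriction $n<2k$ cannot be relaxed: by Proposition~\ref{prop:sharp}, inequality \eqref{eq:RW} fails whenever $n\geq2k\geq4$. The same proposition shows that $\gamma_\theta$ and the ratio $\frac{n-k}{k-1}$ are asymptotically optimal as $k$ and $n-k$ tend to infinity.

The narrow range of indices in Conjecture~\ref{conj} is suited to the exponential test function of Ren and Wang. The wider range in Theorem~\ref{thm:main} allows power sums, which were used in \cite{GRW,LRW} under extra convexity, to be used on all of $\Gamma_k$. We write $t_+=\max\{t,0\}$.

\begin{theorem}\label{thm:jacobi}
Let $k<n<2k$ and $K>1$. There are $\varepsilon,\delta>0$ and $q_0\geq4$, depending only on $n,k,K$, such that the following holds for every integer $q\geq q_0$. Let $u\in C^4$ be admissible, let $\lambda_j$ be the eigenvalues of $D^2u$, and put
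\[
 f=\sigma_k(D^2u),\qquad \Phi=\sum_j(\lambda_j)_+^q,\qquad b=\frac1q\log\Phi .
\]
At each point where $f\leq\delta\lambda_{\max}^k$, in coordinates in which $D^2u$ is diagonal,
\begin{equation}\label{eq:jacobi}
 \sum_iF^{ii}b_{ii}\geq\varepsilon\sum_iF^{ii}b_i^2
 +\frac1\Phi\sum_i(\lambda_i)_+^{q-1}\Bigl(f_{ii}-K\frac{f_i^2}{f}\Bigr).
\end{equation}
\end{theorem}

Here $b$ is of class $C^2$, so \eqref{eq:jacobi} holds classically even where eigenvalues coincide. For constant $f$, the corresponding inequality for $\log\lambda_{\max}$ in the viscosity sense is due to Yan \cite{Yan}.

We now outline the proof of Theorem~\ref{thm:main}. We replace the $n-1$ entries other than $\kappa_i$ by their $k$ G{\aa}rding roots. The use of these roots, the summation by parts against their ordered partial sums, and the division into an easy and a hard region according to the size of $\kappa_iF^{ii}/F$ are techniques of \cite{Yan}. In that paper the weights \eqref{eq:compare} are absorbed by a fractional linear change of variables. We keep affine variables and treat the smaller weights $a_j$ separately. The main observation is that $(a_j)$ is a positive combination of the gradients of the roots, and that each of these gradients is a probability vector. Jensen's inequality then carries the whole diagonal term over to the roots. (The stochastic structure of this Jacobian is also used in \cite{GSS}, for finite free information inequalities.) What remains is an explicit form in $k+1$ variables, whose sign is decided by a scalar inequality.

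Section~\ref{sec:prelim} fixes the normalization and deduces Corollary~\ref{cor:RW}. Section~\ref{sec:roots} contains the reduction to the roots. The easy and hard regions are treated in Sections~\ref{sec:easy} and \ref{sec:hard}. Section~\ref{sec:app} gives the examples and proves Theorem~\ref{thm:jacobi}.

\section{Preliminaries and the Normalized Inequality}\label{sec:prelim}

We write $(\lambda|j)$ and $(\lambda|jl)$ for the vector $\lambda$ with the indicated entries deleted, and we set $\sigma_0=1$. The following facts are standard; see \cite{Garding,CNS3} and \cite[Section 2]{RW2}.

\begin{proposition}\label{prop:basic}
Let $1\leq k\leq d$ and $\lambda\in\Gamma_k\subset\R^d$.
\begin{enumerate}
\item $\Gamma_k$ is the component of $\{\sigma_k>0\}$ containing the positive orthant, and $\sigma_k^{1/k}$ is concave on it.
\item At least $k$ entries of $\lambda$ are positive, and $\lambda_j>-\frac{d-k}{k}\lambda_{\max}$ for every $j$.
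\item If $k\geq2$, then $(\lambda|j)\in\Gamma_{k-1}$, and $\sigma_{k-2}(\lambda|jl)>0$ for $j\neq l$.
\item If $k\geq2$ and $j\neq l$, then $\sigma_{k-1}(\lambda|j)-\sigma_{k-1}(\lambda|l)=(\lambda_l-\lambda_j)\sigma_{k-2}(\lambda|jl)$.
\end{enumerate}
\end{proposition}

By (4), the weights \eqref{eq:aj} can be written as
\begin{equation}\label{eq:aj2}
 a_j=F^{ii}+2\kappa_iF^{ii,jj}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:RW} from Theorem~\ref{thm:main}]
Put $K=c_0K_0>1$. Since $K/F\leq K_0$, it suffices to show that $\cQ^i_{K,1}\geq0$.

If $k=n$, all entries are positive and the bracket in \eqref{eq:Q} is at least $F\sum_j\xi_j^2/\kappa_j^2$. The claim follows because $F^{ii}=F/\kappa_i$ and $a_j>0$.

If $k<n$, apply Theorem~\ref{thm:main} with $\theta=\frac{n-k}{k-1}\leq1$. For large $\kappa_{\max}$ we have $F\leq c_1\leq\delta\kappa_{\max}^k$ and
$\kappa_{\max}-\sqrt{\kappa_{\max}}/n\geq(\theta-\delta)\kappa_{\max}$. Both assertions follow.
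\end{proof}

Until the end of Section~\ref{sec:hard}, we fix $n,k,K,\theta$ as in Theorem~\ref{thm:main} and put
\[
 N=n-1,\qquad m=n-k\geq1 .
\]
Note that $\gamma_\theta\leq1$. The form \eqref{eq:Q} is homogeneous in $\kappa$, so we may assume $\kappa_i=1$. We give this entry the index $0$ and write
\[
 \kappa=(1,\mu),\qquad \mu\in\R^N,\qquad \xi=(\xi_0,\xi_1,\ldots,\xi_N),\qquad P=\sigma_{k-1}(\mu).
\]
Let dots denote derivatives at $t=0$ along the line $\kappa+t\xi$. By \eqref{eq:aj2}, the form \eqref{eq:Q} becomes
\begin{equation}\label{eq:Qnorm}
 \cQ_\gamma=\frac KF\dot F^2-\ddot F-\gamma P\xi_0^2
 +\sum_{j=1}^N\Bigl(P+2\frac{\partial P}{\partial\mu_j}\Bigr)\xi_j^2 .
\end{equation}

\begin{proposition}\label{prop:norm}
There is $\varepsilon\in(0,\theta)$ such that $\cQ_{\gamma_\theta+\varepsilon}\geq0$ whenever
\begin{equation}\label{eq:open}
 (1,\mu)\in\Gamma_k,\qquad \max_j\mu_j<\frac1{\theta-\varepsilon},\qquad F<\varepsilon .
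\end{equation}
\end{proposition}

Theorem~\ref{thm:main} follows on choosing $\delta<\varepsilon$ with $\delta(\theta-\delta)^{-k}<\varepsilon$.

The conditions \eqref{eq:open} define an open set of vectors $\mu$, on which $\cQ_\gamma$ is continuous. It is therefore enough to prove Proposition~\ref{prop:norm} on a dense subset. \textbf{In Sections~\ref{sec:roots}--\ref{sec:hard} we work at a point $(1,\mu)\in\Gamma_k$ where the entries of $\mu$ are distinct and $\sigma_k(\mu)\neq0$.}

\section{G{\aa}rding Root Coordinates: Reduction to \texorpdfstring{$k+1$}{k+1} Variables}\label{sec:roots}

\subsection{The Root Map}

Let $\one=(1,\ldots,1)\in\R^N$. By Rolle's theorem, for every $\mu\in\R^N$ there are real numbers $r_1\geq\cdots\geq r_k$ such that
\begin{equation}\label{eq:roots}
 \sigma_k(\mu+t\one)=\frac1{(N-k)!}\frac{d^{N-k}}{dt^{N-k}}\prod_{j=1}^N(t+\mu_j)
 =\binom Nk\prod_{\alpha=1}^k(t+r_\alpha).
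\end{equation}
These are the G{\aa}rding roots of $\mu$. They satisfy $r_1\leq\max_j\mu_j$. Where the $\mu_j$ are distinct, the roots are distinct and depend smoothly on $\mu$. Comparing coefficients in \eqref{eq:roots} gives
\begin{equation}\label{eq:coeff}
 \binom{N-l}{k-l}\sigma_l(\mu)=\binom Nk\sigma_l(r),\qquad 0\leq l\leq k .
\end{equation}

\begin{lemma}\label{lem:rootmap}
\begin{enumerate}
\item For $1\leq l\leq k$, the sum $r_1+\cdots+r_l$ is a convex function of $\mu$. For $l=k$ it equals $\frac kN\sum_j\mu_j$.
\item Where the $\mu_j$ are distinct, the derivatives $J_{\alpha j}=\partial r_\alpha/\partial\mu_j$ satisfy
\[
 J_{\alpha j}\geq0,\qquad \sum_{j=1}^NJ_{\alpha j}=1,\qquad \sum_{\alpha=1}^kJ_{\alpha j}=\frac kN .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $l=k$ is \eqref{eq:coeff} for $\sigma_1$. The convexity is proved in \cite{BGLS}, and we recall the argument. The product $\prod_{|I|=l}\sum_{\alpha\in I}r_\alpha$ is symmetric in $r$, so by \eqref{eq:coeff} it is a homogeneous polynomial in $\mu$. Replacing $\mu$ by $\mu-t\one$ turns it into $\prod_{|I|=l}(\sum_{\alpha\in I}r_\alpha-lt)$. Hence it is hyperbolic in the direction $\one$, with largest root $(r_1+\cdots+r_l)/l$. The largest root of a hyperbolic polynomial is convex by G{\aa}rding's theorem \cite{Garding}.

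For (2), let $z$ be a critical point of a polynomial with simple real zeros $x_j$. Differentiating the relation $\sum_j(z-x_j)^{-1}=0$ gives
\[
 \frac{\partial z}{\partial x_j}=\frac{(z-x_j)^{-2}}{\sum_l(z-x_l)^{-2}} .
\]
These numbers are positive and add up to one. The first two assertions follow by applying the chain rule $N-k$ times. The third follows from the formula for $r_1+\cdots+r_k$.
\end{proof}

Put $c=\binom Nk/m$, and define
\[
 H(r)=\sigma_{k-1}(r),\qquad G(s,r)=sH(r)+m\sigma_k(r)=m\,\sigma_k(s/m,r_1,\ldots,r_k).
\]
By \eqref{eq:coeff},
\begin{equation}\label{eq:FG}
 \sigma_k(s,\mu)=c\,G(s,r),\qquad P=c\,H(r).
\end{equation}
Since $\mu\in\Gamma_{k-1}$, \eqref{eq:coeff} also gives $r\in\Gamma_{k-1}$. Together with $G(1,r)>0$, this shows that
\begin{equation}\label{eq:admissible}
 (1/m,r_1,\ldots,r_k)\in\Gamma_k\subset\R^{k+1}.
\end{equation}
Denote derivatives with respect to $r_\alpha$ by a subscript. At $(1,r)$, Proposition~\ref{prop:basic} yields
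\begin{equation}\label{eq:signs}
 r_{k-1}>0,\qquad H>0,\qquad H_\alpha>0,\qquad G_1\leq G_2\leq\cdots\leq G_k .
\end{equation}

\begin{proposition}\label{prop:reduction}
Let $\zeta=(\xi_0,\dot r_1,\ldots,\dot r_k)$. Then, with $G$ and its derivatives taken at $(1,r)$,
\begin{equation}\label{eq:reduction}
 \frac{\cQ_\gamma}{c}\geq\frac KG\,(DG[\zeta])^2-D^2G[\zeta,\zeta]-\gamma H\xi_0^2
 +\sum_{\alpha=1}^k\Bigl(\frac NkH+2H_\alpha\Bigr)\dot r_\alpha^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:FG},
\[
 \dot F=c\,DG[\zeta],\qquad \ddot F=c\,D^2G[\zeta,\zeta]+c\sum_{\alpha=1}^kG_\alpha\ddot r_\alpha .
\]
Lemma~\ref{lem:rootmap}(1) gives $\ddot r_1+\cdots+\ddot r_l\geq0$, with equality for $l=k$. Summing by parts and using \eqref{eq:signs}, we get
\[
 \sum_{\alpha=1}^kG_\alpha\ddot r_\alpha=\sum_{l=1}^{k-1}(G_l-G_{l+1})(\ddot r_1+\cdots+\ddot r_l)\leq0 .
\]

For the diagonal term, the chain rule and the column sums in Lemma~\ref{lem:rootmap}(2) give the identity
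\[
 P+2\frac{\partial P}{\partial\mu_j}=c\sum_{\alpha=1}^k\Bigl(\frac NkH+2H_\alpha\Bigr)J_{\alpha j}.
\]
The coefficients in parentheses are positive. Each row of $J$ is a probability vector, so
\[
 \sum_jJ_{\alpha j}\xi_j^2\geq\Bigl(\sum_jJ_{\alpha j}\xi_j\Bigr)^2=\dot r_\alpha^2 .
\]
Inserting these facts into \eqref{eq:Qnorm} proves \eqref{eq:reduction}.
\end{proof}

\subsection{The Reduced Quadratic Form}

No root vanishes, because $\sigma_k(\mu)\neq0$. Set
\[
 y_0=m,\quad v_0=\xi_0,\qquad y_\alpha=\frac1{r_\alpha},\quad v_\alpha=\frac{\dot r_\alpha}{r_\alpha}\quad(1\leq\alpha\leq k),
 \qquad T=\sum_{\alpha=0}^ky_\alpha .
\]
With $\Pi=r_1\cdots r_k$, we have
\begin{equation}\label{eq:GH}
 G=\Pi T,\qquad H=\Pi(T-m),\qquad H_\alpha=\Pi\,y_\alpha(T-m-y_\alpha).
\end{equation}
In particular $T\neq0$, and $T$ has the sign of $r_k$. Put $p_\alpha=y_\alpha/T$ for $0\leq\alpha\leq k$. Then $\sum_\alpha p_\alpha=1$ and $1-p_0=P/F>0$. For $v\in\R^{k+1}$, define
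\[
 D(v)=\sum_{\alpha=0}^k(1-p_\alpha)v_\alpha,\qquad
 \cB(v)=\Bigl(\sum_{\alpha=0}^kp_\alpha v_\alpha\Bigr)^2+\sum_{\alpha=0}^k(1-2p_\alpha)v_\alpha^2 .
\]

\begin{lemma}\label{lem:explicit}
We have $\cQ_\gamma/F\geq\cE_\gamma(v)$, where
\begin{equation}\label{eq:E}
 \cE_\gamma(v)=(K-1)D(v)^2+\cB(v)-\gamma(1-p_0)v_0^2+\sum_{\alpha=1}^kw_\alpha v_\alpha^2
\end{equation}
and
\begin{equation}\label{eq:w}
 w_\alpha=\frac1T\Bigl(\frac{N(T-m)}{k\,y_\alpha^2}+\frac{2(T-m)}{y_\alpha}-2\Bigr)>0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:logconcave}
 \cB(v)\geq\frac1kD(v)^2\qquad\text{for all }v\in\R^{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
For any $v$, let $\zeta=(v_0,r_1v_1,\ldots,r_kv_k)$. Then for small $t$,
\[
 \frac{G\bigl((1,r)+t\zeta\bigr)}{G(1,r)}
 =\Bigl(\prod_{\alpha=0}^k(1+tv_\alpha)\Bigr)\sum_{\alpha=0}^k\frac{p_\alpha}{1+tv_\alpha}.
\]
The logarithm of this expression has first derivative $D(v)$ and second derivative $-\cB(v)$ at $t=0$. Hence
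\[
 DG[\zeta]=G\,D(v),\qquad D^2G[\zeta,\zeta]=G\,\bigl(D(v)^2-\cB(v)\bigr).
\]
By \eqref{eq:admissible}, $G^{1/k}$ is concave near $(1,r)$, which gives \eqref{eq:logconcave}. By \eqref{eq:GH} and \eqref{eq:signs}, we have $w_\alpha=r_\alpha^2(\frac NkH+2H_\alpha)/G>0$. Now divide \eqref{eq:reduction} by $G$.
\end{proof}

The form $\cE_\gamma$ is nonincreasing in $\gamma$. We next express the smallness of $F$ in the new variables. Recall that $0<y_1\leq\cdots\leq y_{k-1}$, and let
\[
 R=y_1+\cdots+y_{k-1},\qquad\text{so that}\qquad T=m+R+y_k .
\]

\begin{lemma}\label{lem:small}
Given $\tau_0,R_0>0$, there is $\eta=\eta(n,k,\tau_0,R_0)>0$ such that $F<\eta$ implies $R\geq R_0$ or $-\tau_0<T<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:FG} and \eqref{eq:GH}, $F\geq c\,R^{1-k}\,T/y_k$. If $T>0$, then $T/y_k>1$. If $T=-\tau<0$, then $T/y_k=\tau/(\tau+m+R)$. So we may take $\eta=c\,R_0^{1-k}\tau_0/(\tau_0+m+R_0)$.
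\end{proof}

For a large constant $\tau_1$, to be fixed in Lemma~\ref{lem:easy}, we call $\{-\tau_1<T<0\}$ the \emph{hard region} and its complement the \emph{easy region}. Since $P/F=1-m/T$, the hard region is the set where $P/F>1+m/\tau_1$.

\section{Logarithmic Concavity: the Easy Region}\label{sec:easy}

In the easy region the weights $w_\alpha$ are not needed, because $v_0$ almost decouples from the other variables in $\cB$. Write $v'=(0,v_1,\ldots,v_k)$ and $Y=\sum_{\alpha=1}^kp_\alpha v_\alpha$. Then
\begin{equation}\label{eq:split}
 \cB(v)=(1-p_0)^2v_0^2+2p_0v_0Y+\cB(v'),\qquad
 \cB(v')=Y^2+\sum_{\alpha=1}^k(1-2p_\alpha)v_\alpha^2 .
\end{equation}

\begin{lemma}\label{lem:cross}
We have $p_0^2Y^2\leq\omega\,\cB(v')$, where $\omega=p_0^2+2|p_0|+\dfrac m{m+R}$.
\end{lemma}

\begin{proof}
Let $x=1-p_k=(m+R)/T\neq0$. If $x\geq\frac12$, then $T>0$, all roots are positive, and $0<p_1\leq\cdots\leq p_k\leq\frac12$. Thus $\cB(v')\geq Y^2$, which suffices.

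Suppose that $x<\frac12$, and put $s=m/(m+R)$, so that $p_0=sx$. The function $\chi(t)=t^2/(1-2t)$ is convex on $(-\infty,\frac12)$ and vanishes at $0$. For $1\leq\alpha<k$ we have $p_\alpha=\frac{y_\alpha}{m+R}\,x$, and the factors $\frac{y_\alpha}{m+R}$ are positive with sum $1-s$. Hence $p_\alpha<\frac12$ for these $\alpha$, and
\[
 1+s\chi(x)+\sum_{\alpha=1}^{k-1}\chi(p_\alpha)\leq1+\chi(x)=\frac{p_k^2}{2p_k-1}.
\]
Applying the Cauchy--Schwarz inequality to $p_kv_k=Y-\sum_{\alpha=1}^{k-1}p_\alpha v_\alpha$, we obtain
\[
 (2p_k-1)v_k^2\leq\frac{Y^2}{1+s\chi(x)}+\sum_{\alpha=1}^{k-1}(1-2p_\alpha)v_\alpha^2 .
\]
By \eqref{eq:split}, this means that $Y^2\leq\bigl(1+\frac1{s\chi(x)}\bigr)\cB(v')$. Finally,
\[
 p_0^2\Bigl(1+\frac1{s\chi(x)}\Bigr)=p_0^2+s(1-2x)=p_0^2+s-2p_0\leq\omega. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:easy}
Let $\beta=\bigl(\frac1{K-1}+2k\bigr)^{-1}$. There are $\tau_1,\eta_1>0$, depending only on $n,k,K$, such that $\cE_{1+\beta/2}\geq0$ whenever $F<\eta_1$ and $T\notin(-\tau_1,0)$.
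\end{lemma}

\begin{proof}
Lemma~\ref{lem:cross} gives $2|p_0v_0Y|\leq2\omega v_0^2+\frac12\cB(v')$. By \eqref{eq:logconcave} and the Cauchy--Schwarz inequality,
\begin{align*}
 (K-1)D(v)^2+\tfrac12\cB(v')&\geq(K-1)D(v)^2+\tfrac1{2k}D(v')^2\\
 &\geq\beta\bigl(D(v)-D(v')\bigr)^2=\beta(1-p_0)^2v_0^2 .
\end{align*}
Combining these with \eqref{eq:E} and \eqref{eq:split}, we get
\[
 \cE_{1+\beta/2}(v)\geq\Bigl[(1+\beta)(1-p_0)^2-2\omega-\Bigl(1+\frac\beta2\Bigr)(1-p_0)\Bigr]v_0^2 .
\]
Since $p_0=m/T$, the bracket tends to $\beta/2$ as $|T|$ and $R$ both tend to infinity. Choose $\tau_1$ so that it is positive whenever $|T|\geq\tau_1$ and $R\geq\tau_1$.

Let $\eta_1$ be given by Lemma~\ref{lem:small} with $\tau_0=R_0=\tau_1$. Under our hypotheses $R\geq\tau_1$. Moreover, either $T\leq-\tau_1$, or $T>0$; in the second case $y_k>0$ and $T>R\geq\tau_1$. The lemma follows.
\end{proof}

\section{A Scalar Inequality: the Hard Region}\label{sec:hard}

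In this section $T=-\tau$ with $0<\tau<\tau_1$. Thus $y_k=-\rho$, where $\rho=\tau+m+R$.

\subsection{A Criterion for Positivity}

For $\tau\geq0$, define
\[
 e_\tau(y)=1+\frac\tau2+\frac{\tau+m}y+\frac{N(\tau+m)}{2k\,y^2}\quad(y\neq0),\qquad
 g_\tau(y)=\Bigl(\frac1y+\frac1{e_\tau(y)}\Bigr)^{-1}\quad(y>0).
\]
We drop the first term of \eqref{eq:E} and substitute $p_\alpha=-y_\alpha/\tau$ and \eqref{eq:w}. This gives
\begin{equation}\label{eq:hardform}
 \tau\,\cE_\gamma(v)\geq\frac{Z^2}\tau+\sum_{\alpha=0}^kd_\alpha v_\alpha^2,\qquad Z=\sum_{\alpha=0}^ky_\alpha v_\alpha,
\end{equation}
where
\[
 d_0=(2-\gamma)m+(1-\gamma)\tau,\qquad d_\alpha=2y_\alpha+2e_\tau(y_\alpha)\quad(1\leq\alpha\leq k).
\]

\begin{lemma}\label{lem:criterion}
The form $\cE_\gamma$ is nonnegative if $d_0>0$ and
\begin{equation}\label{eq:criterion}
 \frac{2m^2}{d_0}-m\leq\Lambda,\qquad\text{where}\quad
 \Lambda=\sum_{\alpha=1}^{k-1}g_\tau(y_\alpha)+\frac R\rho-\frac\tau2 .
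\end{equation}
\end{lemma}

\begin{proof}
The numbers $d_0,\ldots,d_{k-1}$ are positive. Since $\rho v_k=\sum_{\alpha=0}^{k-1}y_\alpha v_\alpha-Z$, the Cauchy--Schwarz inequality gives
\[
 \frac{Z^2}\tau+\sum_{\alpha=0}^{k-1}d_\alpha v_\alpha^2\geq\frac{\rho^2}M\,v_k^2,\qquad
 M=\tau+\sum_{\alpha=0}^{k-1}\frac{y_\alpha^2}{d_\alpha}>0 .
\]
For $1\leq\alpha<k$ we have $2y_\alpha^2/d_\alpha=y_\alpha-g_\tau(y_\alpha)$. Hence $2M=\rho+\Delta$, where
\[
 \Delta=\tau-m+\frac{2m^2}{d_0}-\sum_{\alpha=1}^{k-1}g_\tau(y_\alpha).
\]
It follows that $\rho^2/M=2\rho^2/(\rho+\Delta)\geq2\rho-2\Delta$. Since $1-(\tau+m)/\rho=R/\rho$, we also have
\[
 d_k=-2\rho+2e_\tau(-\rho)\geq-2\rho+\tau+\frac{2R}\rho .
\]
Therefore \eqref{eq:hardform} yields
\[
 \tau\,\cE_\gamma(v)\geq2\Bigl(\frac\tau2+\frac R\rho-\Delta\Bigr)v_k^2
 =2\Bigl(\Lambda+m-\frac{2m^2}{d_0}\Bigr)v_k^2\geq0. \qedhere
\]
\end{proof}

\subsection{Verification of the Criterion}

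For $0<t\leq1$, put
\[
 \Sigma(t)=(k-1)g_0(t)+\frac{(k-1)t}{m+(k-1)t}.
\]

\begin{lemma}\label{lem:scalar}
\begin{enumerate}
\item If $0<t\leq1$, $y\geq t$ and $\tau\geq0$, then $g_\tau(y)\geq g_0(t)$.
\item $\Sigma(\theta)>(k-1)\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=mN/(2k)$ and $h(y)=y^2+my+\ell$. Then
\[
 \frac1{g_0(y)}=\frac1y+\frac{y^2}{h(y)} .
\]

(1) Since $e_\tau\geq e_0$ on $(0,\infty)$, we have $g_\tau\geq g_0$. For $0<y\leq1$,
\[
 h(y)^2\geq2y^2(my+\ell)\geq y^3(my+2\ell),
\]
and so $(1/g_0)'=-y^{-2}+y(my+2\ell)h^{-2}\leq0$. Thus $g_0$ is nondecreasing on $(0,1]$. For $y\geq1$,
\[
 \frac1{g_0(y)}-1=\frac{y-(y-1)\bigl((m-1)y+\ell\bigr)}{y\,h(y)}
 \leq\frac1{h(y)}\leq\frac1{h(1)}=\frac1{g_0(1)}-1 .
\]
Hence $g_0(y)\geq g_0(1)$ for $y\geq1$, and (1) follows.

(2) Since $g_0(\theta)=\theta-\theta^4/(\theta^3+h(\theta))$, the claim is equivalent to
\begin{equation}\label{eq:scalar}
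 \theta^3+h(\theta)>m\theta^3+(k-1)\theta^4 .
\end{equation}
By \eqref{eq:theta}, $m\geq(k-1)\theta$ and $N=m+k-1\geq2(k-1)\theta$. Therefore
\[
 \ell\geq\frac{(k-1)^2}k\,\theta^2\geq(k-2)\theta^2,
\]
and so $h(\theta)\geq m\theta+(k-1)\theta^2$. As $0<\theta\leq1$, this implies \eqref{eq:scalar}.
\end{proof}

\begin{lemma}\label{lem:hard}
There are $\varepsilon_2\in(0,\theta)$ and $\eta_2>0$, depending only on $n,k,K,\theta$, such that $\cE_{\gamma_\theta+\varepsilon_2}\geq0$ whenever
\[
 -\tau_1<T<0,\qquad \max_j\mu_j<\frac1{\theta-\varepsilon_2},\qquad F<\eta_2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scalar}(2), we can write $\Sigma(\theta)=(k-1)\theta+3z$ with $z>0$. For $\gamma=\gamma_\theta+\varepsilon_2$, the inequality $\gamma_\theta\leq1$ gives
\[
 d_0\geq(2-\gamma_\theta)m-\varepsilon_2(m+\tau_1).
\]
Also $\frac{2m}{2-\gamma_\theta}-m=(k-1)\theta$. We may therefore fix $\varepsilon_2\in(0,\theta)$ so small that, with $t=\theta-\varepsilon_2$,
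\[
 d_0>0,\qquad \frac{2m^2}{d_0}-m\leq(k-1)\theta+z,\qquad \Sigma(t)\geq(k-1)\theta+2z
\]
for all $\tau\in(0,\tau_1)$. By Lemma~\ref{lem:criterion}, it suffices to prove
\begin{equation}\label{eq:goal}
 \Lambda\geq\Sigma(t)-z .
\end{equation}
Since $r_1\leq\max_j\mu_j$, we have $y_\alpha\geq t$ for $1\leq\alpha<k$, and so $R\geq(k-1)t$.

\smallskip
\noindent\textbf{Case 1: $\tau$ is small.}
We have
\[
 \frac R\rho\geq\frac R{m+R}-\tau\geq\frac{(k-1)t}{m+(k-1)t}-\tau .
\]
Lemma~\ref{lem:scalar}(1) then gives $\Lambda\geq\Sigma(t)-\frac32\tau$. Thus \eqref{eq:goal} holds if $\tau<\tau_0:=2z/3$.

\smallskip
\noindent\textbf{Case 2: $R$ is large.}
We have $y_{k-1}\geq R/(k-1)$. As $R\to\infty$, both $g_\tau(y_{k-1})-\tau/2$ and $R/\rho$ therefore tend to $1$, uniformly for $\tau\in(0,\tau_1)$. Apply Lemma~\ref{lem:scalar}(1) to the other $k-2$ terms of the sum in $\Lambda$. We find $R_0=R_0(n,k,K,\theta)$ such that for $R\geq R_0$,
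\[
 \Lambda\geq(k-2)g_0(t)+2-z\geq\Sigma(t)-z .
\]
The last step uses $g_0(t)<t<1$.

\smallskip
Let $\eta_2$ be the constant of Lemma~\ref{lem:small} for these values of $\tau_0$ and $R_0$. If $F<\eta_2$, then one of the two cases occurs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm} and Theorem~\ref{thm:main}]
Take $\varepsilon=\min\{\beta/2,\eta_1,\varepsilon_2,\eta_2\}$ and assume \eqref{eq:open}. Since $\gamma_\theta\leq1$ and $\cE_\gamma$ is nonincreasing in $\gamma$, Lemmas~\ref{lem:easy} and \ref{lem:hard} show that $\cE_{\gamma_\theta+\varepsilon}\geq0$ in both regions. Lemma~\ref{lem:explicit} then gives $\cQ_{\gamma_\theta+\varepsilon}\geq0$ when the $\mu_j$ are distinct and $\sigma_k(\mu)\neq0$. Continuity removes these two assumptions. The theorem follows by scaling, as explained in Section~\ref{sec:prelim}.
\end{proof}

\section{Sharpness and an Application to Hessian Equations}\label{sec:app}

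We first test the form on vectors with two nonzero entries. Fix $j\neq i$, and take $\xi_i=1$, $\xi_j=-w$ with $w=F^{ii}/F^{jj}$, and all other entries zero. The term containing $K$ vanishes, and \eqref{eq:aj2} gives
\begin{equation}\label{eq:test}
 \frac{\cQ^i_{K,\gamma}(\kappa;\xi)}{F^{ii}}=\frac{2\kappa_iF^{ii,jj}}{F^{jj}}(1+w)+w^2-\gamma .
\end{equation}
Since $1-w=(\kappa_i-\kappa_j)F^{ii,jj}/F^{jj}$, for $\gamma=1$ this factors as
\begin{equation}\label{eq:test1}
 \cQ^i_{K,1}(\kappa;\xi)=w(1+w)F^{ii,jj}(\kappa_i+\kappa_j).
\end{equation}

\begin{proposition}\label{prop:sharp}
Let $2\leq k<n$, and put $\theta_*=\Bigl(\dfrac{(n-k)(n-k-1)}{k(k-1)}\Bigr)^{1/2}$.
\begin{enumerate}
\item Suppose that $n\geq2k$. For all large $L$ there is $\kappa\in\Gamma_k$ with $F=1$, $\kappa_{\max}=L$ and $\kappa_i=L-1$, at which \eqref{eq:RW} fails for every $K_0$.
\item Suppose that $n<2k$ and $0<\theta<\theta_*$. Then the same is true with $\kappa_i=\theta L$.
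\item If the conclusion of Theorem~\ref{thm:main} holds for some $\delta>0$ with a number $\gamma$ in place of $\gamma_\theta+\delta$, then $\gamma\leq\gamma_\theta(1+w_*)+w_*^2$, where $w_*=\frac{n-1}{k(n-k)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\kappa=(x,L,\ldots,L,y)$ with $0<x\leq L$, and let $i=1$, $j=n$. With $A=\binom{n-2}{k-2}L^{k-2}$ and $s=\frac{n-k}{k-1}$, we have
\[
 F=A\bigl(xy+sL(x+y)+\theta_*^2L^2\bigr).
\]
This is affine and strictly increasing in $y$. By Proposition~\ref{prop:basic}(1), $\kappa\in\Gamma_k$ whenever $F>0$.

At $y=-x$ we have $F=A(\theta_*^2L^2-x^2)$. In case (1), $\theta_*\geq1$ and we take $x=L-1$. In case (2), we take $x=\theta L$. In both cases this value of $F$ exceeds $1$ for large $L$, so $F=1$ for some $y<-x$. Then \eqref{eq:test1} is negative, and it equals the left side of \eqref{eq:RW} for every $K_0$.

For (3), take $L=1$ and $x=\theta$, and let $y$ decrease until $F\to0$. We have $2\kappa_iF^{ii,jj}/F^{jj}=2\theta/(\theta+s)=\gamma_\theta$, and
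\[
 w=\frac{y+s}{\theta+s}\longrightarrow\frac{s^2-\theta_*^2}{(\theta+s)^2}\leq1-\frac{\theta_*^2}{s^2}=w_* .
\]
The claim follows from \eqref{eq:test}.
\end{proof}

We finish with the Jacobi inequality. The third order terms are grouped as in \cite{GRW,RW2}.

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}]
Let $\delta$ be given by Theorem~\ref{thm:main} for $\theta=\frac{n-k}{k-1}$. Decreasing $\delta$, we may assume that $t=\theta-\delta$ satisfies $s<t<1$, where $s=\frac{n-k}k$. Choose $\varepsilon\in(0,\delta]$ such that
\begin{equation}\label{eq:eps}
 1+2\varepsilon\leq\frac{2t}{t+s}.
\end{equation}
In particular $\varepsilon<\frac12$. By Proposition~\ref{prop:basic}(2), every eigenvalue exceeds $-s\lambda_{\max}$.

Put $\phi_j=(\lambda_j)_+^{q-1}$ and $\psi_j=(\lambda_j)_+^{q-2}$. Let $\phi_{jl}=(\phi_j-\phi_l)/(\lambda_j-\lambda_l)\geq0$, understood as $(q-1)\psi_j$ when $\lambda_j=\lambda_l$. For $q\geq4$ the function $\Phi$ is $C^2$, and the formulas for derivatives of spectral functions \cite{Ball} give
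\begin{gather*}
 \Phi b_i=\sum_j\phi_ju_{jji},\qquad
 \Phi b_{ii}=\sum_j\phi_ju_{jjii}+\sum_{j,l}\phi_{jl}u_{jli}^2-q\Phi b_i^2,\\
 \sum_iF^{ii}u_{iijj}=f_{jj}-\sum_{i,l}F^{ii,ll}u_{iij}u_{llj}+\sum_{i\neq l}F^{ii,ll}u_{ilj}^2 .
\end{gather*}
We combine these and discard the nonnegative terms $u_{ijl}^2$ with three distinct indices. By Proposition~\ref{prop:basic}(4), $\phi_jF^{ii,jj}+\phi_{ij}F^{jj}=\phi_iF^{ii,jj}+\phi_{ij}F^{ii}$ for $i\neq j$. We obtain
\[
 \Phi\sum_iF^{ii}(b_{ii}-\varepsilon b_i^2)\geq\sum_i\phi_i\Bigl(f_{ii}-K\frac{f_i^2}f\Bigr)+\sum_i\bigl(\phi_iU_i+F^{ii}V_i\bigr),
\]
where, for fixed $i$ and $\xi_j=u_{jji}$,
\begin{align*}
 U_i&=\frac KF\Bigl(\sum_jF^{jj}\xi_j\Bigr)^2-\sum_{j,l}F^{jj,ll}\xi_j\xi_l+2\sum_{j\neq i}F^{ii,jj}\xi_j^2,\\
 V_i&=2\sum_{j\neq i}\phi_{ij}\xi_j^2+(q-1)\sum_j\psi_j\xi_j^2-\frac{q+\varepsilon}\Phi\Bigl(\sum_j\phi_j\xi_j\Bigr)^2 .
\end{align*}
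It remains to show that $\phi_iU_i+F^{ii}V_i\geq0$ for each $i$. Let $I=\{j:\lambda_j\geq t\lambda_{\max}\}$.

\smallskip
\noindent\textbf{Case 1: $i\in I$.}
Since $(\sum_j\phi_j\xi_j)^2\leq\Phi\sum_j\psi_j\xi_j^2$, we have
\[
 V_i\geq\sum_{j\neq i}\bigl(2\phi_{ij}-(1+\varepsilon)\psi_j\bigr)\xi_j^2-(1+\varepsilon)\psi_i\xi_i^2 .
\]
If $\lambda_j>0$, then $\phi_{ij}\geq\psi_i+\psi_j$. If $\lambda_j\leq0$, then $\psi_j=0$, and $2\phi_{ij}=2\lambda_i\psi_i/(\lambda_i-\lambda_j)\geq\psi_i$ by \eqref{eq:eps}. In both cases the coefficient of $\xi_j^2$ is at least $\psi_i$. Using $\phi_i=\lambda_i\psi_i$, \eqref{eq:aj2} and Theorem~\ref{thm:main}, we conclude that
\[
 \phi_iU_i+F^{ii}V_i\geq\psi_i\,\cQ^i_{K,1+\varepsilon}(\lambda;\xi)\geq0 .
\]

\smallskip
\noindent\textbf{Case 2: $i\notin I$.}
The concavity of $\log\sigma_k$ gives $U_i\geq0$. For $j\in I$ we have $2\phi_{ij}\geq(1+2\varepsilon)\psi_j$. This follows from $\phi_{ij}\geq\psi_j$ if $\lambda_i>0$, and from \eqref{eq:eps} if $\lambda_i\leq0$. Hence the first two sums in $V_i$ add up to at least
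\[
 W=(q+2\varepsilon)\sum_{j\in I}\psi_j\xi_j^2+(q-1)\sum_{j\notin I}\psi_j\xi_j^2 .
\]
For $j\notin I$ we have $(\lambda_j)_+^q\leq t^q\Phi$. The Cauchy--Schwarz inequality therefore gives
\[
 \frac1\Phi\Bigl(\sum_j\phi_j\xi_j\Bigr)^2\leq\Bigl(\frac1{q+2\varepsilon}+\frac{n\,t^q}{q-1}\Bigr)W .
\]
Since $t<1$, the factor in parentheses on the right is at most $1/(q+\varepsilon)$ for all $q\geq q_0(n,k,K)$. Then $V_i\geq0$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J. M. Ball, \emph{Differentiability properties of symmetric and isotropic functions}, Duke Math. J. 51 (1984), 699--728.

\bibitem{BGLS} H. H. Bauschke, O. G\"uler, A. S. Lewis and H. S. Sendov, \emph{Hyperbolic polynomials and convex analysis}, Canad. J. Math. 53 (2001), 470--488.

\bibitem{CNS3} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

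\bibitem{CNS4} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{Nonlinear second order elliptic equations IV: Starshaped compact Weingarten hypersurfaces}, in: Current Topics in Partial Differential Equations, Kinokuniya, Tokyo, 1986, 1--26.

\bibitem{Garding} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.

\bibitem{GSS} J. Garza-Vargas, N. Srivastava and Z. Stier, \emph{Finite free information inequalities}, arXiv:2602.15822.

\bibitem{Gl} \emph{Global second derivative estimates for $k$-Hessian equations with general right-hand sides}, preprint, arXiv:2612.38393.

\bibitem{GLL} P. Guan, J. Li and Y. Y. Li, \emph{Hypersurfaces of prescribed curvature measure}, Duke Math. J. 161 (2012), 1927--1942.

\bibitem{GRW} P. Guan, C. Ren and Z. Wang, \emph{Global $C^2$-estimates for convex solutions of curvature equations}, Comm. Pure Appl. Math. 68 (2015), 1287--1325.

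\bibitem{LRW} M. Li, C. Ren and Z. Wang, \emph{An interior estimate for convex solutions and a rigidity theorem}, J. Funct. Anal. 270 (2016), 2691--2714.

\bibitem{Lu} S. Lu, \emph{On the asymptotic Plateau problem in hyperbolic space}, Proc. Amer. Math. Soc. 151 (2023), 5443--5451.

\bibitem{LT} S. Lu and Y.-L. Tsai, \emph{A simple proof of curvature estimates for the $n-1$ Hessian equation}, arXiv:2412.00576.

\bibitem{RW1} C. Ren and Z. Wang, \emph{On the curvature estimates for Hessian equations}, Amer. J. Math. 141 (2019), 1281--1315.

\bibitem{RW2} C. Ren and Z. Wang, \emph{Notes on the curvature estimates for Hessian equations}, arXiv:2003.14234.

\bibitem{RW3} C. Ren and Z. Wang, \emph{The global curvature estimate for the $n-2$ Hessian equation}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2002.08702.

\bibitem{Wang} B. Wang, \emph{Hypersurfaces of constant higher order mean curvature in hyperbolic space with prescribed asymptotic boundary at infinity}, arXiv:2609.01565.

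\bibitem{Yan} J. Yan, \emph{Global curvature estimates for $\sigma_k$ curvature equations with $k\geq n/2$}, arXiv:2608.25665.

\bibitem{Yang} F. Yang, \emph{Global curvature estimates for $k$-convex hypersurfaces}, arXiv:2609.15858.

\bibitem{Zhang} R. Zhang, \emph{$C^2$ estimates for $k$-Hessian equations and a rigidity theorem}, Adv. Math. (2025).

\end{thebibliography}

\end{document}
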